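\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathcal B}
\newcommand{\cc}{\mathfrak c}
\newcommand{\hh}{\mathfrak h}
\newcommand{\bs}{\mathtt s}
\newcommand{\eps}{\varepsilon}
\newcommand{\tia}{\tilde\alpha}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\mathtt{data}}
\newcommand{\dx}{\,dx}
\newcommand{\dpi}{\,d\pi}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\title[The exact range for double phase problems at nearly linear growth]{The exact range of regularity for double phase problems at nearly linear growth}
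\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
All scalar local minimizers of all the functionals
\[
w\mapsto \int_\Omega \big[|Dw|\log(1+|Dw|)+a(x)|Dw|^q\big]\dx,\qquad 0\le a(\cdot)\in C^{0,\alpha},\quad \Omega\subset\R^n,
\]
have locally H\"older continuous gradient if and only if $q\le 1+\alpha$ and $(n-2)(q-1)\le 1+\alpha$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

We determine the exponents for which Schauder theory holds for the logarithmic double phase integral
\begin{equation}\label{model}
\mathcal L(w,\Omega):=\int_\Omega\big[\cc(x)|Dw|\log(1+|Dw|)+a(x)|Dw|^q\big]\dx .
\end{equation}
Throughout, $\Omega\subset\R^n$ is bounded and open, $n\ge2$, $q>1$, and competitors are scalar. The coefficients satisfy
\begin{equation}\label{coeff}
0\le a(\cdot)\in C^{0,\alpha}(\Omega),\qquad \cc(\cdot)\in C^{0,\alpha_0}(\Omega),\qquad 1/\Lambda\le\cc(\cdot)\le\Lambda,\qquad \alpha,\alpha_0\in(0,1].
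\end{equation}
The ellipticity ratio of $\mathcal L$ is unbounded where $a(\cdot)$ vanishes, and the coefficients cannot be differentiated. De Filippis \& Mingione \cite{DM} overcame both difficulties and proved that local minimizers have locally H\"older continuous gradient when
\begin{equation}\label{old}
q<1+\frac{\alpha}{n}.
\end{equation}
Their theorem was extended to several phases in \cite{DP}. Recently De Filippis, De Filippis \& H\"ast\"o \cite{DDH} extended it to vector valued minimizers, again under \eqref{old}. For minimizers that are \emph{assumed} to be bounded, and with $\cc\equiv1$, De Filippis, De Filippis \& Piccinini \cite{DDP} reached $q<1+\alpha$, and they gave counterexamples for $q>1+\alpha$. These results leave two questions. One is the critical case $q=1+\alpha$. The other is the true range when boundedness is not assumed.

Both bounds come from Zhikov's integrand $|z|^p+a(x)|z|^q$, $p>1$, see \cite{Zh}. There, regularity holds if $q/p\le1+\alpha/n$, and for bounded minimizers if $q\le p+\alpha$ \cite{CM1,CM2,BCM}. The equality cases are reached through Gehring's lemma and De Giorgi's H\"older estimate, and the usual proofs of both need $p>1$. The examples in \cite{ELM,FMM}, on which the sharpness of $q/p\le 1+\alpha/n$ rests, require $p<n<n+\alpha<q$. They approach that bound only when $p$ is close to $n$. Indeed, H\"ast\"o \& Ok \cite{HO} have lately improved it for $p>n$. At nearly linear growth the answer is the following.

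\begin{theorem}[Schauder theory in the full range]\label{t1}
Let $u\in W^{1,1}_{\loc}(\Omega)$ be a local minimizer of $\mathcal L$, under \eqref{coeff}. If
\begin{equation}\label{c1}
q\le 1+\alpha
\end{equation}
and
\begin{equation}\label{c2}
(n-2)(q-1)\le 1+\alpha,
\end{equation}
then $Du$ is locally H\"older continuous in $\Omega$. When $u\in L^\infty_{\loc}(\Omega)$, condition \eqref{c1} alone suffices. When both \eqref{c1} and \eqref{c2} are strict, every ball $B\Subset\Omega$ with radius at most one satisfies
\begin{equation}\label{est1}
\|Du\|_{L^\infty(B/2)}\le c\left(1+\fint_B\big[|Du|\log(1+|Du|)+a(x)|Du|^q\big]\dx\right)^{\vartheta},
\end{equation}
where $\vartheta\equiv\vartheta(n,q,\alpha,\alpha_0)$, and $c$ depends also on $\Lambda$, $\|a\|_{C^{0,\alpha}}$ and $\|\cc\|_{C^{0,\alpha_0}}$.
\end{theorem}

Neither condition can be relaxed, for any value of the parameters.

\begin{theorem}[Optimality]\label{t2}
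Let $n\ge 2$, $\alpha\in(0,1]$, $q>1$ and $\cc\equiv1$.
\begin{itemize}
\item[(i)] If \eqref{c1} fails, there are $\Omega$ and $0\le a(\cdot)\in C^{0,\alpha}(\Omega)$ such that $\mathcal L$ has a bounded local minimizer with no continuous representative.
\item[(ii)] If \eqref{c2} fails, there are $\Omega$ and $0\le a(\cdot)\in C^{0,\alpha}(\Omega)$ such that $\mathcal L$ has a local minimizer that is not locally bounded.
\end{itemize}
\end{theorem}

Part (i) is essentially known from \cite{BDS,DDP}, and a short proof is included for completeness. Part (ii) is new. The critical exponent is therefore $1+\alpha$ when $(n-3)\alpha\le1$, in particular whenever $n\le4$. Otherwise it is $1+(1+\alpha)/(n-2)$, and then the boundedness assumption in \cite{DDP} cannot be removed. In the nonsingular case the gradient is as regular as the coefficients.

\begin{corollary}[The H\"older exponent]\label{cor}
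Assume \eqref{coeff}, \eqref{c1}, \eqref{c2} and $\tia:=\min\{\alpha,\alpha_0\}<1$. Then local minimizers of
\[
w\mapsto\int_\Omega\big[\cc(x)|Dw|\log(1+|Dw|)+a(x)(1+|Dw|^2)^{q/2}\big]\dx
\]
belong to $C^{1,\tia}_{\loc}(\Omega)$.
\end{corollary}

The exponent in \cite{DM} is $\tia/2$. The full exponent was obtained in \cite{DDP} for bounded minimizers, $\cc\equiv1$ and $q<1+\alpha$; see also \cite{DM2}.

\subsection{General statements}
We work in the class introduced in \cite{DM}, that is
\begin{equation}\label{general}
\mathcal N(w,\Omega):=\int_\Omega H(x,Dw)\dx,\qquad H(x,z):=F(x,z)+a(x)(|z|^2+\bs^2)^{q/2},
\end{equation}
where $\bs\in[0,1]$ and $a(\cdot)$ is as in \eqref{coeff}. The integrand $F\colon\Omega\times\R^n\to[0,\infty)$ is continuous, of class $C^2$ in $z$, and satisfies
\begin{equation}\label{assF}
\begin{cases}
\ \nu|z|g(|z|)\le F(x,z)\le L\big(|z|g(|z|)+1\big)\\[1mm]
\ \dfrac{\nu|\xi|^2}{(1+|z|^2)^{\mu/2}}\le\langle\partial_{zz}F(x,z)\xi,\xi\rangle,\qquad |\partial_{zz}F(x,z)|\le\dfrac{Lg(|z|)}{(1+|z|^2)^{1/2}}\\[3mm]
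\ |\partial_zF(x,z)-\partial_zF(y,z)|\le L|x-y|^{\alpha_0}g(|z|)
\end{cases}
\end{equation}
for $x,y\in\Omega$ and $z,\xi\in\R^n$, with $\mu\ge1$ and $0<\nu\le1\le L$. The function $g\colon[0,\infty)\to[1,\infty)$ is non-decreasing, concave and unbounded, $t\mapsto tg(t)$ is convex, and
\begin{equation}\label{assg}
g(t)\le c_g(\delta)\,t^\delta\qquad\text{for all }t\ge1\text{ and }\delta>0 .
\end{equation}
We call $u\in W^{1,1}_{\loc}(\Omega)$ a local minimizer if, on each ball $B\Subset\Omega$, the energy $\mathcal N(u,B)$ is finite and is the least one in $u+W^{1,1}_0(B)$. We abbreviate
\[
\data:=\big(n,q,\mu,\nu,L,\alpha,\alpha_0,\|a\|_{C^{0,\alpha}},c_g(\cdot)\big).
\]
Condition \eqref{c2} governs boundedness, whatever the value of $\mu$.

\begin{theorem}\label{t3}
Let $u$ be a local minimizer of $\mathcal N$, under \eqref{assF}, \eqref{assg} and \eqref{c2}. Then $u\in L^\infty_{\loc}(\Omega)$. If \eqref{c2} is strict, then for every ball $B\equiv B_r\Subset\Omega$ with $r\le1$,
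\begin{equation}\label{est3}
\frac1r\osc_{B/2}u\le c\left(1+\fint_BH(x,Du)\dx\right)^{\vartheta},\qquad c\equiv c(\data),\quad\vartheta\equiv\vartheta(n,q,\alpha).
\end{equation}
\end{theorem}

The step from boundedness to gradient regularity needs no condition involving the dimension.

\begin{theorem}\label{t4}
Let $u\in L^\infty_{\loc}(\Omega)$ be a local minimizer of $\mathcal N$, under \eqref{assF}, \eqref{assg} and
\begin{equation}\label{range}
1\le\mu<1+\alpha_0,\qquad q+\mu\le2+\alpha .
\end{equation}
Then $Du$ is locally H\"older continuous. If $q+\mu<2+\alpha$, then for every ball $B\equiv B_r\Subset\Omega$ with $r\le1$,
\begin{equation}\label{est4}
\|Du\|_{L^\infty(B/2)}\le c\left(1+\frac1r\osc_Bu\right)^{\vartheta},\qquad c\equiv c(\data),\quad\vartheta\equiv\vartheta(q,\mu,\alpha,\alpha_0).
\end{equation}
If $\bs>0$, $\partial_{zz}F$ is continuous and $\tia<1$, then \eqref{range} implies $u\in C^{1,\tia}_{\loc}(\Omega)$.
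\end{theorem}

The results of \cite{DM,DDP,DDH} hold for $\mu$ below an unspecified number $\mu_{\max}>1$ that depends on $n$. By Theorem \ref{t4}, for scalar minimizers of \eqref{general} one can take
\begin{equation}\label{mumax}
\mu_{\max}:=\min\{1+\alpha_0,\,2+\alpha-q\}.
\end{equation}
The bound $q<2-\mu+\alpha$ is singled out as a formal threshold in \cite[Section 1.1]{DDP}. Theorem \ref{t4} proves it, together with the case of equality. Proposition \ref{nopower} shows that power type estimates such as \eqref{est4} fail for every $\mu\ge\mu_{\max}$, and that \eqref{est1} fails for $q=1+\alpha$.

\subsection{Techniques}
The Lipschitz bounds in \cite{DM,DDP,DDH} rely on fractional Caccioppoli inequalities and nonlinear potentials, and they tolerate the loss of a small power of $\|Du\|_{L^\infty}$. No such loss is affordable at $q=1+\alpha$, so we argue differently.

The critical case rests on a H\"older estimate, proved in Section \ref{holder}. We double the variables and integrate against the weight $(u(x)-u(y))_+^p|x-y|^{-2n}$, with $p$ large. With respect to this weight, the gradient has the size of $(u(x)-u(y))/(p|x-y|)$. Thus the oscillation of $u$ is in effect divided by $p$, and the critical error term caused by $a(\cdot)$ becomes small. The localization is that of Ishii \& Lions \cite{IL}, and one step is a nonlinear form of Marchaud's inequality between first and second differences. Powers of finite differences are used as test functions in \cite{BLS,DM2,DDP}.

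The Lipschitz estimate, in Section \ref{lipschitz}, is a perturbed form of the classical comparison between a solution and its translates. We show that the maximum of a difference quotient decreases very little when the step is doubled, and we sum over dyadic steps. No frozen problem is needed.

For Theorem \ref{t3} we use De Giorgi's iteration with the radial cut-off functions of Bella \& Sch\"affner \cite{BS}, following Hirsch \& Sch\"affner \cite{HS}. The condition in \cite{HS} for general $(p,q)$-growth is $1/q\ge1/p-1/(n-1)$, which at $p=1$ reads $(n-2)(q-1)\le1$. The additional $\alpha$ in \eqref{c2} comes from a weighted inequality on spheres. The unbounded minimizer in Theorem \ref{t2} is singular along a line, like the anisotropic examples of Giaquinta \cite{Gia} and Marcellini \cite{Mar}. Our integrand is isotropic, and the preferred direction is created by supporting $a(\cdot)$ on thin parallel tubes.

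\section{Preliminaries}\label{prelim}

\subsection{Notation}
The letter $c$ stands for a constant $c\ge1$ that may change between occurrences. We write $B_r(x_0)$ for an open ball, $\BB_r:=B_r(0)$, and $B/2$ for the ball concentric to $B$ with half the radius. Moreover $(f)_B:=\fint_Bf\dx$, $t_+:=\max\{t,0\}$, $n':=n/(n-1)$ and $G(t):=t\log(1+t)$.

If $r\le1$, the substitutions $u\mapsto u(x_0+r\,\cdot)/r$ and $H(x,z)\mapsto H(x_0+rx,z)$ carry $B_r(x_0)$ to $\BB_1$. They preserve minimality and all the assumptions, with the same constants. We refer to this as \emph{rescaling}. The same is true of the substitutions $u\mapsto-u$ and $H(x,z)\mapsto H(x,-z)$.

\subsection{Auxiliary results}
We need four classical facts. The first is \cite[Lemma 7.1]{Giu}.

\begin{lemma}\label{geom}
Let $C,\delta>0$ and $b>1$. If $0\le y_{i+1}\le Cb^iy_i^{1+\delta}$ for all $i\ge0$ and $Cy_0^\delta\le b^{-1/\delta}$, then $y_i\to0$.
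\end{lemma}

The second is the embedding \cite[Theorem 8.2]{DPV}
\begin{equation}\label{morrey}
W^{\sigma,p}(\BB_{1/2})\hookrightarrow C^{0,\sigma-n/p}(\BB_{1/2}),\qquad n/p<\sigma<1.
\end{equation}
The third is Schauder theory at quadratic growth; see \cite{GG} and \cite[Chapter 8]{Giu}.

\begin{lemma}\label{quadratic}
Let $A(x,z)$ be of class $C^1$ in $z$, with $\partial_zA$ bounded and uniformly positive definite. Assume that $|A(x,z)-A(y,z)|\le c|x-y|^\beta(1+|z|)$ for some $\beta>0$. Then $W^{1,2}$-solutions of $\diver A(x,Dv)=0$ have locally H\"older continuous gradient.
\end{lemma}

The fourth is Lieberman's estimate for autonomous, uniformly elliptic equations \cite[Lemma 5.1]{Lie}, which we use in the following form.

\begin{lemma}\label{lieb}
Let $K\ge1$, and let $\mathfrak g\in C^1(0,\infty)$ be positive, with $1\le\mathfrak g(1)\le K$ and $1/K\le t\mathfrak g'(t)/\mathfrak g(t)\le K$. Let $H_0\in C^1(\R^n)\cap C^2(\R^n\setminus\{0\})$ satisfy $\partial_zH_0(0)=0$. Assume that the eigenvalues of $\partial_{zz}H_0(z)$ lie between $K^{-1}\mathfrak g(|z|)/|z|$ and $K\mathfrak g(|z|)/|z|$. If $v$ is a bounded weak solution of $\diver\partial_zH_0(Dv)=0$ in $B_R$, and $\fint_{B_R}|Dv|\mathfrak g(|Dv|)\dx\le K$, then
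\[
\osc_{B_\varrho}Dv\le c(\varrho/R)^\beta\qquad\text{for }\varrho\le R/2,
\]
where $c$ and $\beta>0$ depend only on $n$ and $K$.
\end{lemma}

\subsection{A weighted inequality on spheres}
Here $\Sigma:=\partial\BB_t$ with $1/2\le t\le1$. Integrals and measures on $\Sigma$ refer to $\mathcal H^{n-1}$, and $D_\Sigma$ is the tangential gradient.

\begin{lemma}\label{sphere}
Assume \eqref{c2}. There is $\kappa\equiv\kappa(n,q,\alpha)\in[0,1]$, positive if \eqref{c2} is strict, such that
\begin{align}
\int_\Sigma aw^q&\le c\tau^q\int_\Sigma a|D_\Sigma w|^q+c\tau^{-\alpha}\|w\|_{W^{1,1}(\Sigma)}^q\,|\{w>0\}|^\kappa,\label{sph1}\\
\int_\Sigma w^{n'}&\le c\|w\|_{W^{1,1}(\Sigma)}^{n'}\,|\{w>0\}|^\kappa\label{sph2}
\end{align}
for all $0\le w\in W^{1,1}(\Sigma)$ and $\tau\in(0,1]$, where $c\equiv c(n,q,\alpha,\|a\|_{C^{0,\alpha}})$.
\end{lemma}

\begin{proof}
Let $K:=2\|a\|_{C^{0,\alpha}}+2$. For $x\in\Sigma$ with $a(x)>0$, set $r(x):=\tau(a(x)/K)^{1/\alpha}\le1/2$. On the cap $\Sigma\cap\overline{B_{r(x)}(x)}$ we have $a(x)/2\le a\le2a(x)$. By Besicovitch's theorem, countably many such caps $C_i$, with centres $x_i$ and radii $r_i$, cover $\Sigma\cap\{a>0\}$ with overlap at most $c(n)$. Since $a(x_i)=K\tau^{-\alpha}r_i^\alpha$, Poincar\'e's inequality gives
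\[
\int_{C_i}aw^q\le cr_i^q\int_{C_i}a|D_\Sigma w|^q+c\tau^{-\alpha}r_i^{n-1+\alpha}\left(\fint_{C_i}w\right)^q .
\]
Put $m:=\max\{1,q(n-1)/(n-1+\alpha)\}\le q$. By Jensen's inequality and $r_i\le1$, the last term is at most $c\tau^{-\alpha}(\int_{C_i}w^m)^{q/m}$. We sum over $i$, using $r_i\le\tau$ and $q/m\ge1$, and obtain
\[
\int_\Sigma aw^q\le c\tau^q\int_\Sigma a|D_\Sigma w|^q+c\tau^{-\alpha}\|w\|_{L^m(\Sigma)}^q .
\]
Condition \eqref{c2} is equivalent to $1/m\ge(n-2)/(n-1)$, and the strict inequalities correspond. The space $W^{1,1}(\Sigma)$ embeds in $L^{(n-1)/(n-2)}(\Sigma)$, read as $L^\infty$ for $n=2$. Hence
\[
\|w\|_{L^m(\Sigma)}\le c\|w\|_{W^{1,1}(\Sigma)}|\{w>0\}|^{\frac1m-\frac{n-2}{n-1}}.
\]
The same holds with $n'$ in place of $m$, and then the last exponent is positive. Since $|\Sigma|\le c(n)$, we can lower the two resulting exponents to a common $\kappa$.
\end{proof}

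\section{Regularized integrands and their monotonicity}\label{regularized}

In Sections \ref{regularized}--\ref{lipschitz} we assume \eqref{assF}, \eqref{assg} and \eqref{range}. In particular $\mu<2$ and $q\le1+\alpha\le2$. For $\eps\in(0,1]$ let
\begin{equation}\label{Heps}
H_\eps(x,z):=F(x,z)+a(x)(|z|^2+\bs^2+\eps^2)^{q/2}+\eps|z|^2,\qquad A:=\partial_zH_\eps .
\end{equation}
Concavity of $g$ and \eqref{assF} give $|\partial_{zz}F|\le c$, so Lemma \ref{quadratic} applies to $A$ for each fixed $\eps$. All constants below are independent of $\eps$. We set
\[
\hh(x,t):=g(t)+a(x)t^{q-1}+\eps t,\qquad \omega(r,t):=r^{\alpha_0}g(t)+r^\alpha t^{q-1}.
\]
The function $t\mapsto\hh(x,t)$ is concave, non-decreasing and at least one. Therefore
\begin{equation}\label{hconc}
0\le t\,\partial_t\hh(x,t)\le\hh(x,t),\qquad \hh(x,t)\le\hh(x,Kt)\le K\hh(x,t)\quad\text{for }K\ge1,
\end{equation}
where $\partial_t$ denotes the right derivative.

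\begin{lemma}\label{structure}
There are $c_0,c_1,c\ge 1$, depending only on $\data$, such that for all $x,y\in\Omega$ and $z,w,\xi\in\R^n$,
\begin{equation}\label{coerc}
c_0\langle A(x,z),z-\xi\rangle\ge\hh(x,1+|z|)\big[1+|z|-c_1(1+|\xi|)\big]
\end{equation}
and
\begin{equation}\label{mono}
\begin{split}
\langle A(x,z)-A(y,w),z-w-\xi\rangle&\ge\frac{|z-w|^2}{c\,m_+m_-^{\mu-1}}-c\big(|\xi|+|\xi|^2\big)\\
&\qquad-c\,\omega(|x-y|,m_-)\,|z-w-\xi|.
\end{split}
\end{equation}
Here $m_+:=1+\max\{|z|,|w|\}$ and $m_-:=1+\min\{|z|,|w|\}$.
\end{lemma}

\begin{proof}
Let $m:=1+|z|$. Since $F$ is convex and non-negative, $m|\partial_zF(x,z)|\le\max_{|z'|\le2m}F(x,z')$, and so $|A(x,z)|\le c\,\hh(x,m)$. Convexity also gives
\begin{equation}\label{basic}
\langle\partial_zF(x,z),z\rangle\ge F(x,z)-F(x,0)\ge\nu|z|g(|z|)-L .
\end{equation}
Considering $|z|\ge1$ and $|z|\le1$ separately, we find $\langle A(x,z),z\rangle\ge\hh(x,m)(m/c-c)$. These two bounds imply \eqref{coerc}.

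For \eqref{mono}, note that $|A(x,z)-A(y,z)|\le c\,\omega(|x-y|,|z|)$. If $|w|\le|z|$ we replace $A(y,w)$ by $A(x,w)$, and otherwise we replace $A(x,z)$ by $A(y,z)$. This produces the last term of \eqref{mono} and reduces the proof to the case $x=y$. By symmetry we may then assume $|w|\le|z|$. Let $\zeta:=z-w$.

The matrix $\mathsf B:=2\eps I+\int_0^1\partial_{zz}F(x,w+\tau\zeta)\,d\tau$ is symmetric and positive, and $|\mathsf B|\le c$. Thus
\[
\langle\mathsf B\zeta,\zeta-\xi\rangle\ge\tfrac12\langle\mathsf B\zeta,\zeta\rangle-c|\xi|^2 .
\]
For $\tau\le m_-/(2m_+)$ we have $1+|w+\tau\zeta|\le2m_-$. Hence $\langle\mathsf B\zeta,\zeta\rangle\ge|\zeta|^2/(c\,m_+m_-^{\mu-1})$.

It remains to treat $P(z):=(|z|^2+\bs^2+\eps^2)^{(q-2)/2}z$. The eigenvalues of the symmetric matrix $\partial_zP(z)$ lie between $q-1$ and $1$ times $(|z|^2+\bs^2+\eps^2)^{(q-2)/2}$. Integrating along the segment from $w$ to $z$ gives
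\[
\langle P(z)-P(w),\zeta\rangle\ge(q-1)|P(z)-P(w)||\zeta|,\qquad|P(z)-P(w)|\le c|\zeta|^{q-1}.
\]
So $\langle P(z)-P(w),\zeta-\xi\rangle$ can be negative only if $(q-1)|\zeta|\le|\xi|$, and in that case it is at least $-c|\xi|^q$. Since $|\xi|^q\le|\xi|+|\xi|^2$, the proof is complete.
\end{proof}

In the next two sections $\BB_1\Subset\Omega$, and $v\in C^1(\overline{\BB_1})$ is a weak solution of
\begin{equation}\label{eq}
\diver A(x,Dv)=0\qquad\text{in }\BB_1 .
\end{equation}

\section{H\"older estimates at the critical exponent}\label{holder}

\begin{proposition}\label{pholder}
Let $S\ge1$ and assume that $\osc_{\BB_1}v\le S$. There are $\gamma\in(0,1)$ and $c$, depending only on $\data$ and $S$, such that
\[
|v(x)-v(y)|\le c|x-y|^\gamma\qquad\text{for all }x,y\in\BB_{1/2}.
\]
\end{proposition}

\begin{proof}
Let $\psi(x):=4S(|x|-1/2)_+$ and
\[
U(x,y):=\big(v(x)-v(y)-\psi(x)-\psi(y)\big)_+ .
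\]
This function vanishes unless $x,y\in\BB_{3/4}$, and we extend it by zero to a Lipschitz function on $\R^{2n}$. Let $p$ be a number, to be fixed in Step 4, such that
\begin{equation}\label{p0}
p\ge\max\{2n,2S\},\qquad(2/3)^{p+1}2^{n+1}\le1/2 .
\end{equation}
Until then, constants depend on $\data$ and $S$ but \emph{not on $p$}, unless this is indicated. We write
\[
r:=|x-y|,\qquad\lambda:=\frac{U}{pr},\qquad\ell:=1+\lambda,\qquad d\pi:=U^pr^{-2n}\dx\,dy,\qquad\Pi:=\pi(\R^{2n}),
\]
and
\[
Z:=Dv(x)-Dv(y),\qquad m_x:=1+|Dv(x)|,\qquad Q:=\Big(1+\frac{m_x}{\ell}\Big)\Big(1+\frac{m_y}{\ell}\Big).
\]
Since $U\le\|Dv\|_{L^\infty}r$, both $\ell$ and the density of $\pi$ are bounded. All the integrals below are therefore finite. On $\{U>0\}$ we have
\begin{equation}\label{rl}
r\lambda\le S/p,\qquad r\ell\le3 .
\end{equation}

\emph{Step 1: A Marchaud type inequality.} We prove that
\begin{equation}\label{march}
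\int\ell\dpi\le8\int|Z|\dpi+c\,\Pi .
\end{equation}
Let $V(x,h):=U(x+h,x)$. If $V(x,h)$ and $V(x+h,h)$ are both positive, then $V(x,2h)\ge V(x,h)+V(x+h,h)$, because $\psi\ge0$. Distinguishing whether or not $V(x+h,h)\ge V(x,h)/2$, we obtain
\[
V(x,h)^{p+1}\le(2/3)^{p+1}V(x,2h)^{p+1}+2\big|V(x+h,h)^{p+1}-V(x,h)^{p+1}\big| .
\]
We integrate this against $|h|^{-2n-1}\dx\,dh$. The left-hand side gives $I:=p\int\lambda\dpi$. The first term on the right gives $(2/3)^{p+1}2^{n+1}I\le I/2$. For the second we use
\[
\int_{\R^n}\big|V(x+h,h)^{p+1}-V(x,h)^{p+1}\big|\dx\le(p+1)|h|\int_{\R^n}V^p|D_xV|\dx .
\]
Since $|D\psi|\le4S$, it follows that $I\le4(p+1)\int(|Z|+8S)\dpi$. Dividing by $p$ gives \eqref{march}.

\emph{Step 2: A Caccioppoli inequality in each variable.} We prove that
\begin{equation}\label{cacc}
\int Q\dpi\le c\,\Pi,\qquad\int\ell Q\dpi\le c\int\ell\dpi .
\end{equation}
By \eqref{rl} and $q-1\le\alpha$ we have $|a(x)-a(y)|\ell^{q-1}\le c(r\ell)^\alpha\le c$. Since $\hh\ge1$, this yields
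\begin{equation}\label{compare}
c^{-1}\hh(y,\ell)\le\hh(x,\ell)\le c\,\hh(y,\ell)\qquad\text{on }\{U>0\}.
\end{equation}
Fix $y\in\BB_1$ and $j\in\{0,1,2\}$, and set
\[
\chi(t):=\frac{t^{-j}}{\hh(y,t)},\qquad\varphi(x):=U^{p+1}r^{-2n}\chi(\ell).
\]
By \eqref{hconc}, the quantity $\theta:=-\lambda\chi'(\ell)/\chi(\ell)$ lies in $[0,3]$. Almost everywhere on $\{U(\cdot,y)>0\}$ we compute $D\varphi=W\,(Dv(x)-\xi)$, where
\[
W:=(p+1-\theta)\,U^pr^{-2n}\chi(\ell),\qquad \xi:=D\psi(x)+\frac{(2n-\theta)p}{p+1-\theta}\,\lambda\,\frac{x-y}{r}.
\]
As $p\ge4$, we have $|\xi|\le4S+4n\lambda$. In particular $\varphi$ is Lipschitz, and it has compact support in $\BB_1$. Test \eqref{eq} with $\varphi$ and put $K:=c_1(1+4S+4n)$. Using \eqref{coerc}, and then the monotonicity of $\hh(x,\cdot)$, we get
\[
0\ge\int W\hh(x,m_x)(m_x-K\ell)\dx\ge\int W\hh(x,K\ell)(m_x-K\ell)\dx .
\]
By \eqref{hconc} and \eqref{compare}, $W\hh(x,K\ell)$ is bounded above and below by constant multiples of $p\,\ell^{-j}U^pr^{-2n}$. Hence, for every $y$,
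\begin{equation}\label{cacc1}
\int m_x\,\ell^{-j}U^pr^{-2n}\dx\le c\int\ell^{1-j}U^pr^{-2n}\dx,\qquad j\in\{0,1,2\}.
\end{equation}
The same argument for $-v$ gives \eqref{cacc1} with $m_y$ and $dy$ in place of $m_x$ and $dx$, for every $x$. For $i\in\{0,1\}$ we have
\[
\ell^iQ=\ell^i+(m_x+m_y)\ell^{i-1}+m_xm_y\ell^{i-2}.
\]
We estimate the last term by \eqref{cacc1}, first in $x$ and then in $y$. The middle terms need one application each. This proves \eqref{cacc}.

\emph{Step 3: Comparison with translates.} For $h\ne0$ let
\[
\varphi(x):=\int_0^{V(x,h)}t^p\Big(1+\frac{t}{p|h|}\Big)^{\mu-1}dt .
\]
Both $\varphi(\cdot-h)$ and $\varphi$ are admissible in \eqref{eq}. We subtract the two identities, multiply by $|h|^{-2n}$ and integrate in $h$. The result is
\begin{equation}\label{transl}
\int\ell^{\mu-1}\big\langle A(x,Dv(x))-A(y,Dv(y)),\,Z-D\psi(x)-D\psi(y)\big\rangle\dpi=0 .
\end{equation}
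We apply \eqref{mono} with $\xi=D\psi(x)+D\psi(y)$. Then $|\xi|\le8S$ and $|Z-\xi|\le c\,m_+$, where $m_+$ and $m_-$ are the larger and the smaller of $m_x,m_y$. Observe that
\begin{equation}\label{lQ}
m_+(m_-/\ell)^\sigma\le m_+(1+m_-/\ell)\le\ell Q\qquad\text{for all }\sigma\in[0,1].
\end{equation}
By \eqref{range}, the numbers $1+\alpha_0-\mu$ and $1+\alpha-\mu$ lie in $(0,1]$, and the second is at least $q-1$. So \eqref{assg}, \eqref{rl} and \eqref{lQ} give
\[
\ell^{\mu-1}\omega(r,m_-)\,m_+\le c\sum_{\beta\in\{\alpha_0,\alpha\}}(r\ell)^\beta\,m_+\Big(\frac{m_-}{\ell}\Big)^{1+\beta-\mu}\le c\,(r\ell)^{\tia}\ell Q .
\]
Using also \eqref{lQ} with $\sigma=\mu-1$, we deduce from \eqref{transl} that
\[
\int\frac{|Z|^2}{\ell Q}\dpi\le c\int\big[\ell^{\mu-1}+(r\ell)^{\tia}\ell Q\big]\dpi .
\]
Let $\delta:=(2S/p)^{\tia}$. Where $\lambda\ge1$ we have $r\ell\le2S/p$, and elsewhere $\ell\le2$. Thus $(r\ell)^{\tia}\ell\le\delta\ell+6$. Since $\mu<2$, we also have $\ell^{\mu-1}\le\delta\ell+c(p)$. By \eqref{cacc} we conclude that
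\begin{equation}\label{gain}
\int\frac{|Z|^2}{\ell Q}\dpi\le c\,\delta\int\ell\dpi+c(p)\,\Pi .
\end{equation}

\emph{Step 4: Choice of $p$.} In \eqref{march} we use $8|Z|\le\sigma\ell Q+16\sigma^{-1}|Z|^2/(\ell Q)$. If $\sigma\equiv\sigma(\data,S)$ is small, the first term can be absorbed by \eqref{cacc}. Then \eqref{gain} gives
\[
\int\ell\dpi\le c\,(2S/p)^{\tia}\int\ell\dpi+c(p)\,\Pi,
\]
with $c$ independent of $p$. We now fix $p\equiv p(\data,S)$ such that \eqref{p0} holds and $c(2S/p)^{\tia}\le1/2$. For some $c_*\equiv c_*(\data,S)$ we obtain
\[
\int\ell\dpi\le c_*\Pi\le\frac12\int\ell\dpi+c_*\,\pi(\{\ell\le2c_*\}).
\]
On $\{\ell\le2c_*\}$ we have $U\le2c_*pr$. Since $p\ge2n$, the density of $\pi$ is bounded there in terms of $\data$ and $S$. Therefore $\int\ell\dpi\le c$. As $\psi=0$ on $\BB_{1/2}$, this implies
\[
\int_{\BB_{1/2}}\int_{\BB_{1/2}}\frac{|v(x)-v(y)|^{p+1}}{|x-y|^{2n+1}}\dx\,dy\le c(\data,S).
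\]
So $v-v(0)$ is bounded in $W^{(n+1)/(p+1),\,p+1}(\BB_{1/2})$, and \eqref{morrey} gives the assertion with $\gamma=1/(p+1)$.
\end{proof}

\section{Lipschitz estimates via dyadic difference quotients}\label{lipschitz}

\begin{proposition}\label{plip}
Let $S\ge1$ and $\gamma\in[0,1)$. Assume that $|v(x)-v(y)|\le S|x-y|^\gamma$ for all $x\neq y$ in $\BB_1$, and that
\begin{equation}\label{subcrit}
(1-\gamma)(q+\mu-2)<\alpha .
\end{equation}
Then $\|Dv\|_{L^\infty(\BB_{1/2})}\le cS^\vartheta$, with $c\equiv c(\data,\gamma)$ and $\vartheta\equiv\vartheta(q,\mu,\alpha,\alpha_0,\gamma)$.
\end{proposition}

Under \eqref{range}, condition \eqref{subcrit} holds for every $\gamma>0$. It holds for $\gamma=0$ when $q+\mu<2+\alpha$.

\begin{proof}
\emph{Step 1: Localization.} Let $N:=4/(2-\mu)$. Let $T$ be the maximum of $(1-|x|)^N|Dv(x)|$ on $\overline{\BB_1}$, attained at $\bar x$, and put $M:=|Dv(\bar x)|\ge T$. We may assume $T\ge(4N)^N$, and it suffices to prove that $M\le cS^\vartheta$. The radius $\varrho:=M^{-1/N}$ is at most $(1-|\bar x|)/(4N)$. Hence
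\[
|Dv|\le\big(1-1/(2N)\big)^{-N}M\le2M\qquad\text{on }B_{2\varrho}(\bar x)\Subset\BB_1 .
\]
Let $B:=B_\varrho(\bar x)$, $e:=Dv(\bar x)/M$ and $\psi(x):=2M|x-\bar x|/\varrho$. For $0<t\le\varrho$ and $x\in\overline B$ define
\[
w_t(x):=\frac{v(x+te)-v(x)}{t}-\psi(x),\qquad\Phi(t):=\max_{\overline B}w_t .
\]
Then $w_t\le0$ on $\partial B$ and $|Dw_t|\le6M/t$. Moreover
\begin{equation}\label{ends}
\liminf_{t\to0}\Phi(t)\ge M,\qquad\Phi(t)\le St^{\gamma-1}.
\end{equation}

\emph{Step 2: An estimate on level sets.} For $k\ge0$ let $E_k:=B\cap\{w_t>k\}$. The function $\varphi:=(w_t-k)_+$, extended by zero outside $B$, is Lipschitz. Testing \eqref{eq} with $\varphi(\cdot-te)$ and with $\varphi$ gives
\[
\int_{E_k}\big\langle A(x+te,Dv(x+te))-A(x,Dv(x)),\,Z-\xi\big\rangle\dx=0,
\]
where now $Z:=Dv(x+te)-Dv(x)$ and $\xi:=tD\psi$. Thus $Z-\xi=tDw_t$ and $|\xi|=2Mt/\varrho$. In \eqref{mono} we have $m_\pm\le3M$, so
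\[
\int_{E_k}|Z-\xi|^2\dx\le cM^\mu\big(|\xi|+|\xi|^2\big)|E_k|+cM^\mu\omega(t,M)\int_{E_k}|Z-\xi|\dx .
\]
By the inequalities of Young and H\"older, there is $c_2\equiv c_2(\data)\ge2$ such that
\begin{equation}\label{level}
t\int_{E_k}|Dw_t|\dx\le c_2M\,\Theta(t)\,|E_k|,
\end{equation}
where
\[
\Theta(t):=M^{\mu-1}\omega(t,M)+M^{\mu/2-1}\big[Mt/\varrho+(Mt/\varrho)^{1/2}\big]\ge t/\varrho\ge t .
\]

\emph{Step 3: Doubling the step.} Set
\[
\delta:=4c_2M\Theta(t),\qquad J:=\lfloor2n\log_2(1/t)\rfloor+1,\qquad\Delta(t):=(J+2)\delta .
\]
We claim that
\begin{equation}\label{double}
t\le\varrho/2\ \text{ and }\ \Phi(t)\ge\Delta(t)\quad\Longrightarrow\quad\Phi(2t)\ge\Phi(t)-\Delta(t).
\end{equation}
The levels $k_j:=\Phi(t)-j\delta$, $1\le j\le J+1$, are non-negative. The function $(w_t-k_1)_+$ reaches the value $\delta\ge8Mt$ and has Lipschitz constant at most $6M/t$. Hence $E_{k_1}$ contains a ball of radius $t^2$. Since $E_{k_{J+1}}\subset\BB_1$ and $2^Jt^{2n}>1$, there is $j\in\{1,\dots,J\}$ with $|E_{k_{j+1}}|\le2|E_{k_j}|$. Let $f:=(w_t-k_{j+1})_+$, extended by zero. By \eqref{level},
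\[
\int_{\R^n}|f(x+te)-f(x)|\dx\le t\int_{\R^n}|Df|\dx\le\frac\delta4|E_{k_{j+1}}|\le\frac\delta2|E_{k_j}| .
\]
On the other hand $f>\delta$ on $E_{k_j}$. So there is $x\in E_{k_j}$ with $f(x+te)>0$. At this point
\[
w_{2t}(x)=\frac{w_t(x)+w_t(x+te)}{2}+\frac{\psi(x+te)-\psi(x)}{2}\ge k_{j+1}-\frac{Mt}{\varrho}\ge\Phi(t)-\Delta(t),
\]
which proves \eqref{double}.

\emph{Step 4: Summation.} We may assume $M\ge16S^2$. Then
\[
t_0:=(4S/M)^{1/(1-\gamma)}\le4S/M\le\varrho,
\]
and $\Phi(t_0)\le M/4$ by \eqref{ends}. Let $t_i:=2^{-i}t_0$. We have $\Theta(t_i)\le2^{-i\tia/2}\Theta(t_0)$ and $\log(1/t_i)\le c(i+\log M)$. Therefore
\begin{align*}
\frac1M\sum_{i\ge1}\Delta(t_i)&\le c\,\Theta(t_0)\log M\\
&\le cS^{\frac1{1-\gamma}}\Big[M^{\mu-1-\alpha_0}g(M)+M^{q+\mu-2-\frac{\alpha}{1-\gamma}}+M^{\frac\mu2-1+\frac1N}\Big]\log M .
\end{align*}
The three powers of $M$ are negative, by \eqref{range}, \eqref{subcrit} and the choice of $N$. In view of \eqref{assg}, the right-hand side is at most $1/8$ as soon as $M\ge cS^\vartheta$, for suitable $c$ and $\vartheta$ as in the statement. Suppose that this is the case. By \eqref{ends} there is $i\ge1$ with $\Phi(t_i)\ge3M/4$. Applying \eqref{double} successively to $t_i,t_{i-1},\dots,t_1$, we get $\Phi(t_0)\ge5M/8$. This contradicts $\Phi(t_0)\le M/4$, and so $M\le cS^\vartheta$.
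\end{proof}

\section{Proof of Theorem \ref{t3}}\label{bounded}

After rescaling and subtracting a constant, we may assume that $B=\BB_1$ and $(u)_{\BB_1}=0$. Let $\mathcal E:=1+\mathcal N(u,\BB_1)$ and $N:=\max\{2,q\}$. We use only the convexity of $H(x,\cdot)$ and the bounds
\[
\nu\big(|z|+a(x)|z|^q\big)\le H(x,z)\le c\big(1+|z|^{n'}+a(x)|z|^q\big).
\]

\subsection{A Caccioppoli inequality on good spheres}
For $k\ge0$, $w:=(u-k)_+$ and $1/2\le\varrho\le1$, set
\[
J(k,\varrho):=\int_{\BB_\varrho}\big(w+|Dw|+a|Dw|^q\big)\dx,\qquad V(k,\varrho):=|\BB_\varrho\cap\{u>k\}| .
\]
By Poincar\'e's inequality, $J(k,\varrho)\le c\,\mathcal E$. Fix $1/2\le\varrho<\sigma\le1$ and abbreviate $J:=J(k,\sigma)$, $V:=V(k,\sigma)$. Let $I$ be the set of $t\in(\varrho,\sigma)$ such that $w\in W^{1,1}(\partial\BB_t)$ and
\[
\int_{\partial\BB_t}\big(w+|Dw|+a|Dw|^q\big)\le\frac{3J}{\sigma-\varrho},\qquad\mathcal H^{n-1}\big(\partial\BB_t\cap\{w>0\}\big)\le\frac{3V}{\sigma-\varrho}.
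\]
Then $|I|\ge(\sigma-\varrho)/3$. Let $\eta(x):=|I\cap(|x|,\infty)|/|I|$. This function equals one on $\BB_\varrho$ and vanishes outside $\BB_\sigma$. Moreover $|D\eta|\le3/(\sigma-\varrho)$, and $D\eta(x)=0$ for almost every $x$ with $|x|\notin I$.

We compare $u$ with $u-\eta^Nw$. On $\{\eta w>0\}$ the gradient of this competitor is the convex combination $(1-\eta^N)Du+\eta^N(-NwD\eta/\eta)$. Elsewhere it equals $Du$ almost everywhere. Minimality and convexity give
\[
\int_{\{w>0\}}\eta^NH(x,Du)\dx\le cV+c\int_{\BB_\sigma}\big(|wD\eta|^{n'}+a|wD\eta|^q\big)\dx .
\]
We apply Lemma \ref{sphere} on the spheres $\partial\BB_t$, $t\in I$. By Sobolev's inequality we also have $\int_{\BB_\sigma}w\dx\le cJV^{1/n}$. For every $\tau\in(0,1]$ we obtain
\[
J(k,\varrho)\le\frac{c}{(\sigma-\varrho)^{2N}}\Big[V+JV^{1/n}+J^{n'}V^\kappa+\tau^qJ+\tau^{-\alpha}J^qV^\kappa\Big].
\]
If $V=0$, then $J(k,\varrho)=0$. Otherwise we put $Y:=J^{q-1}V^\kappa$ and take $\tau:=\min\{1,Y^{1/(q+\alpha)}\}$. This gives
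\begin{equation}\label{recursion}
J(k,\varrho)\le\frac{c}{(\sigma-\varrho)^{2N}}\Big[V+JV^{1/n}+J^{n'}V^\kappa+JY^{\frac{q}{q+\alpha}}+JY\Big].
\end{equation}

\subsection{Iteration}
For $T\ge1$ let $k_i:=T(2-2^{-i})$, $\varrho_i:=(1+2^{-i})/2$ and $J_i:=J(k_i,\varrho_i)$. Then $J(k_{i+1},\varrho_i)\le J_i$. The inequalities of Chebyshev and Sobolev give
\[
V(k_{i+1},\varrho_i)\le c\,(2^iJ_i/T)^{n'}.
\]
We use \eqref{recursion} with $k=k_{i+1}$, $\varrho=\varrho_{i+1}$ and $\sigma=\varrho_i$. Each of the five terms in brackets is at most $c\,2^{2i}T^{-\delta'}J_i^{1+\delta}$ for some $\delta>0$ and $\delta'\ge0$, and $\delta'>0$ if $\kappa>0$. Since $J_i\le c\,\mathcal E$ and $T\ge1$, we can pass to the smallest of these exponents, say $\delta_0$ and $\delta_1$. We find
\[
J_{i+1}\le c\,\mathcal E^bT^{-\delta_1}b^iJ_i^{1+\delta_0},
\]
where $b>1$, $\delta_0>0$ and $\delta_1\ge0$ depend only on $n,q,\alpha$. Here $\delta_1>0$ if \eqref{c2} is strict. By Lemma \ref{geom}, $u\le2T$ in $\BB_{1/2}$ provided
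\[
c\,\mathcal E^b\,T^{-\delta_1}J(T,1)^{\delta_0}\le1 .
\]
This holds for large $T$, because $J(T,1)\to0$ as $T\to\infty$. If $\delta_1>0$, it holds for $T=c\,\mathcal E^{(b+\delta_0)/\delta_1}$. The same argument applies to $-u$, and Theorem \ref{t3} follows. \qed

\section{Proof of Theorem \ref{t4}}\label{mainproof}

\subsection{Approximation in energy}\label{approx}
We rescale a ball compactly contained in $\Omega$ to $\BB_1$ and subtract a constant, so that $|u|\le S:=1+\osc_{\BB_1}u$ in $\BB_1$. For $j\ge4$ let $u_j:=u*\phi_j$ on $\BB_{1/2}$, where $\phi_j$ is a standard mollifier supported in $\BB_{1/j}$. The following argument is the usual one, see \cite{ELM,CM2,DDP}.

We have $|Du_j|\le cjS$. With $a_j(x):=\inf_{B_{1/j}(x)}a$, Jensen's inequality and $q-1\le\alpha$ give
\[
a|Du_j|^q\le a_j|Du_j|^q+cj^{-\alpha}(jS)^{q-1}|Du_j|\le\big(a|Du|^q+cS|Du|\big)*\phi_j .
\]
Since $z\mapsto|z|g(|z|)$ is convex, it follows that $H(\cdot,Du_j)\le cS\,[1+H(\cdot,Du)]*\phi_j$. The right-hand side converges in $L^1(\BB_{1/2})$, and $Du_j\to Du$ almost everywhere. Hence $\mathcal N(u_j,\BB_{1/2})\to\mathcal N(u,\BB_{1/2})$. As each $u_j$ is Lipschitz, we can choose $\eps_j\to0$ such that
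\begin{equation}\label{enconv}
\int_{\BB_{1/2}}H_{\eps_j}(x,Du_j)\dx\to\mathcal N(u,\BB_{1/2}).
\end{equation}

\subsection{Regularized Dirichlet problems}
Let $v_j$ minimize $\int_{\BB_{1/2}}H_{\eps_j}(x,Dw)\dx$ in $u_j+W^{1,2}_0(\BB_{1/2})$. It solves $\diver\partial_zH_{\eps_j}(x,Dv_j)=0$, and $v_j\in C^1(\BB_{1/2})$ by Lemma \ref{quadratic}.

For $k\ge S$ we test the equation with $(v_j-k)_+$. By \eqref{basic}, $\nu\int_{\{v_j>k\}}|Dv_j|\dx\le L|\{v_j>k\}|$. Sobolev's inequality then gives
\[
(k'-k)\,|\{v_j>k'\}|\le c\,|\{v_j>k\}|^{1+1/n}\qquad\text{for }k'>k\ge S .
\]
Lemma \ref{geom}, with the levels $S+T(1-2^{-i})$ and $T\equiv T(\data)$ large, shows that $v_j\le S+T$. The same holds for $-v_j$. Thus
\begin{equation}\label{vbound}
\|v_j\|_{L^\infty(\BB_{1/2})}\le cS .
\end{equation}

Since $H\le H_{\eps_j}$, minimality and \eqref{enconv} imply $\limsup_j\mathcal N(v_j,\BB_{1/2})\le\mathcal N(u,\BB_{1/2})$. As $g$ is unbounded, the gradients $Dv_j$ are equi-integrable. A subsequence of $v_j$ therefore converges weakly in $W^{1,1}(\BB_{1/2})$ to some $\hat u\in u+W^{1,1}_0(\BB_{1/2})$. Lower semicontinuity gives $\mathcal N(\hat u,\BB_{1/2})\le\mathcal N(u,\BB_{1/2})$, and strict convexity gives $\hat u=u$.

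\subsection{Lipschitz continuity and proof of \eqref{est4}}
We rescale $v_j$ from $\BB_{1/4}$ to $\BB_1$ and apply Proposition \ref{pholder}, using \eqref{vbound}. This bounds $v_j$ in $C^{0,\gamma}(\BB_{1/8})$, with $\gamma>0$ and the bound independent of $j$. Proposition \ref{plip}, rescaled to $\BB_{1/8}$, then bounds $Dv_j$ in $L^\infty(\BB_{1/16})$. Letting $j\to\infty$, we obtain
\[
\|Du\|_{L^\infty(\BB_{1/16})}\le c(\data,S).
\]
Hence $u$ is locally Lipschitz in $\Omega$. If $q+\mu<2+\alpha$, we apply Proposition \ref{plip} directly with $\gamma=0$, and the bound becomes $c(\data)S^\vartheta$. Given $B\equiv B_r$, we use this on the balls $B_{r/2}(x)$ with $x\in B/2$, and \eqref{est4} follows.

\subsection{H\"older continuity of the gradient}
What remains is a standard freezing argument. Let $|Du|\le M$ on a ball $B_*\Subset\Omega$ of radius at most one, with $M\ge1$. Constants now depend on $\data$ and $M$. The equation $\diver\partial_zH(x,Du)=0$ holds in $B_*$.

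Take $\zeta\in C^\infty_c(\BB_{3M})$ with $0\le\zeta\le1$ and $\zeta=1$ on $\BB_{2M}$. Take also a smooth convex function $\Gamma$, with bounded Hessian, such that $\Gamma=0$ on $\BB_M$ and $\partial_{zz}\Gamma\ge I$ outside $\BB_{2M}$. For $B_R\equiv B_R(x_0)\subset B_*$ define
\begin{align*}
H_0(z)&:=\zeta(z)\big[H(x_0,z)-H(x_0,0)-\langle\partial_zH(x_0,0),z\rangle\big]+C\,\Gamma(z),\\
\mathfrak g(t)&:=t+a(x_0)(t^2+\bs^2)^{(q-2)/2}t .
\end{align*}
We have $q-1\le t\mathfrak g'(t)/\mathfrak g(t)\le1$. If $C\equiv C(\data,M)$ is large, the eigenvalues of $\partial_{zz}H_0(z)$ are comparable to $\mathfrak g(|z|)/|z|\ge1$, uniformly in $x_0$.

Let $v$ minimize $\int_{B_R}H_0(Dw)\dx$ in $u+W^{1,2}_0(B_R)$. It is bounded, by the maximum principle. The fields $\partial_zH_0(Du)$ and $\partial_zH(x_0,Du)$ differ by a constant vector. Testing the equations for $u$ and $v$ with $u-v$ therefore gives
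\[
\fint_{B_R}|Du-Dv|^2\dx\le c\fint_{B_R}|\partial_zH(x_0,Du)-\partial_zH(x,Du)|^2\dx\le cR^{2\tia}.
\]
In particular $\fint_{B_R}|Dv|\mathfrak g(|Dv|)\dx\le c$, so Lemma \ref{lieb} applies to $v$. For $\varrho\le R/2$ we get
\[
E(\varrho)^2:=\fint_{B_\varrho}|Du-(Du)_{B_\varrho}|^2\dx\le c(\varrho/R)^{2\beta}+c(R/\varrho)^nR^{2\tia}.
\]
The choice $\varrho=R^{1+\tia/n}/2$ bounds $E(\varrho)$ by a positive power of $\varrho$. By Campanato's criterion, $Du$ is locally H\"older continuous.

\subsection{The exponent $\tia$ when $\bs>0$}
Assume that $\bs>0$, that $\partial_{zz}F$ is continuous and that $\tia<1$. Let $z_0:=(Du)_{B_R}$ and $\mathsf B:=\partial_{zz}H(x_0,z_0)$. This matrix is bounded and uniformly positive definite, with constants that now depend on $\bs$ too. We have $\diver(\mathsf BDu)=\diver f$, where
\[
f:=\mathsf B(Du-z_0)-\partial_zH(x,Du)+\partial_zH(x_0,z_0).
\]
Since $Du$ and $\partial_{zz}H$ are continuous, $|f|\le cR^{\tia}+o(1)|Du-z_0|$ on $B_R$. Here $o(1)\to0$ as $R\to0$, locally uniformly in $x_0$. Comparing $u$ with its $\mathsf B$-harmonic replacement in $B_R$ gives
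\[
E(\tau R)\le c\big(\tau+\tau^{-n/2}o(1)\big)E(R)+c\tau^{-n/2}R^{\tia},\qquad0<\tau<1/2 .
\]
Fix $\tau$ with $2c\tau\le\tau^{(1+\tia)/2}$. For small $R$ the factor in front of $E(R)$ is then at most $\tau^{(1+\tia)/2}<\tau^{\tia}$. Iteration gives $E(\varrho)\le c\varrho^{\tia}$, that is $u\in C^{1,\tia}_{\loc}(\Omega)$. This completes the proof of Theorem \ref{t4}. \qed

\section{Theorem \ref{t1}, Corollary \ref{cor} and iterated logarithms}\label{models}

The integrand $F(x,z):=\cc(x)G(|z|)+1$ satisfies \eqref{assF} and \eqref{assg} with $g(t)=1+\log(1+t)$ and $\mu=1$. The added constant does not affect minimality. For $\mu=1$, condition \eqref{range} reduces to \eqref{c1}. So Theorem \ref{t1} and Corollary \ref{cor} follow from Theorems \ref{t3} and \ref{t4}, with $\bs=0$ and $\bs=1$ respectively. To get \eqref{est1} on $B\equiv B_r$, we apply \eqref{est3} on $B_{r/2}(x)$ and \eqref{est4} on $B_{r/4}(x)$, for each $x\in B/2$.

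If $\log(1+|z|)$ is replaced by an iterated logarithm, then \eqref{assF} holds for every $\mu>1$ \cite[Section 6]{DM}. Local minimizers then have locally H\"older continuous gradient under $q<1+\alpha$ and \eqref{c2}. For these integrands our results do not decide the case $q=1+\alpha$. The arguments of Sections \ref{holder} and \ref{lipschitz} are scalar, and we make no claim about systems.

\section{Counterexamples}\label{counter}

In the proof of Theorem \ref{t2} we write $H(x,z):=G(|z|)+a(x)|z|^q$. This integrand is superlinear and strictly convex. Hence $\mathcal L$ has exactly one minimizer in each class $u_0+W^{1,1}_0(\Omega)$ with $\mathcal L(u_0,\Omega)<\infty$.

\subsection{Unbounded minimizers: proof of Theorem \ref{t2}(ii)}
Here $n\ge3$. Write $x=(x',t)\in\R^{n-1}\times\R$ and let $\Omega:=\{|x'|<1\}\times(0,1)$. Since \eqref{c2} fails, there is $\delta>0$ such that
\[
\sigma:=n-2-\delta-\frac{1+\alpha+\delta}{q-1}>0 .
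\]
We first build a tall subsolution with small energy, supported in a thin tube. Constants depend only on $n,q,\alpha,\delta$.

\emph{Step 1: One tube.} For small $\eps>0$ put
\[
s:=|x'|,\qquad\tau:=s/\eps,\qquad\theta:=\frac1{3n},\qquad K:=\eps^{-\frac{1+\alpha+\delta}{q-1}},\qquad l:=\log(1/\eps),
\]
and
\[
P(s):=\theta se^{\tau},\qquad W:=\sqrt{1+P^2},\qquad\Psi(s):=\int_0^sP=\theta\eps^2\big[(\tau-1)e^\tau+1\big].
\]
Define $R$ by $\Psi(R)=1$. For small $\eps$ we have $2\eps\le R\le3\eps l$, and $P\le2/\eps$ on $[0,R]$. Considering $\tau\le1$ and $\tau\ge1$ separately, we also find
\begin{equation}\label{Pbound}
0\le P/s\le P'\le2W/\eps\qquad\text{for all }s>0 .
\end{equation}
With $b(s):=\eps^{-1-\delta}e^{-\tau}(1+\tau)^{-2n}$, define
\[
v_\eps(x):=K\big(t-\Psi(s)\big)_+,\qquad a_\eps(x):=\frac{e^t}{q}\,K^{1-q}\,b\,W^{2-q}\min\Big\{1,\frac{(R+\eps-s)_+}{\eps}\Big\}.
\]
In $\Omega$, the function $v_\eps$ vanishes for $s\ge R$, and $a_\eps$ vanishes for $s\ge R+\eps$. Since $W^{2-q}\le W\le1+\tau e^\tau$,
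\[
K^{1-q}\,b\,W^{2-q}=\eps^\alpha e^{-\tau}(1+\tau)^{-2n}W^{2-q}\le\eps^\alpha .
\]
By \eqref{Pbound}, the logarithmic derivative of this function of $s$ is at most $c/\eps$ in absolute value. Hence $0\le a_\eps\le c\eps^\alpha$ and $|Da_\eps|\le c\eps^{\alpha-1}$, and therefore
\begin{equation}\label{aholder}
\|a_\eps\|_{C^{0,\alpha}(\Omega)}\le c .
\end{equation}

\emph{Step 2: $v_\eps$ is a subsolution.} Take $a=a_\eps$, and let $\tilde v:=K(t-\Psi(s))$ and $e_s:=(x'/s,0)$. On $\{s\le R\}$ the field
\[
X:=\partial_zH(x,D\tilde v)=\Big[\frac{G'(KW)}{W}+e^tb\Big](e_n-Pe_s)
\]
is Lipschitz. For its second part we compute
\begin{align*}
\diver\big[e^tb\,(e_n-Pe_s)\big]&=\frac{e^t\eps^{-1-\delta}}{(1+\tau)^{2n}}\Big[e^{-\tau}-\theta\Big(n-1-\frac{2n\tau}{1+\tau}\Big)\Big]\\
&\ge\frac{\theta\,\eps^{-1-\delta}}{(1+3l)^{2n}} .
\end{align*}
Here we used $e^{-\tau}\ge n\theta$ for $\tau\le1$, and $2\tau/(1+\tau)\ge1$ for $\tau\ge1$. For the first part let $m:=G'(KW)P/W$. Concavity of $G'$ gives $yG''(y)\le G'(y)$, and so $m'\le G'(KW)P'/W$. By \eqref{Pbound},
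\[
\diver\Big[\frac{G'(KW)}{W}(e_n-Pe_s)\Big]=-m'-\frac{(n-2)m}{s}\ge-\frac{2nG'(KW)}{\eps}\ge-\frac{c\,l}{\eps}.
\]
Thus $\diver X\ge0$ in $\Omega\cap\{s<R\}$ when $\eps$ is small.

Let $0\le\varphi\in C^\infty_c(\Omega)$. We test this inequality with $\varphi\min\{1,kv_\eps\}$, use $\langle X,D\tilde v\rangle\ge0$, and let $k\to\infty$. Since $\partial_zH(x,0)=0$, we obtain
\begin{equation}\label{subsol}
\int_\Omega\langle\partial_zH(x,Dv_\eps),D\varphi\rangle\dx\le0 .
\end{equation}
The field $\partial_zH(x,Dv_\eps)$ is bounded, so \eqref{subsol} extends to all $0\le\varphi\in W^{1,1}_0(\Omega)$. It does not depend on the values of $a$ in $\{s>R\}$.

\emph{Step 3: The energy is small.} We have $\int_0^RP\,ds=1$ and $\int_0^RW\,ds\le2$. Moreover $a_\eps|Dv_\eps|^q\le cKbW^2$, and $bW^2\le\eps^{-1-\delta}+\eps^{-\delta}P$. Therefore
\begin{equation}\label{smallen}
\|v_\eps\|_{W^{1,1}(\Omega)}+\mathcal L(v_\eps,\Omega)\le cKR^{n-2}\int_0^R\big(lW+bW^2\big)\,ds\le cKR^{n-2}\eps^{-\delta}l\le c\,\eps^\sigma l^{n-1}.
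\end{equation}
This tends to zero with $\eps$, whereas $K\to\infty$.

\emph{Step 4: Infinitely many tubes.} For $j\ge1$ choose $\eps_j$ so small that the previous steps apply, that $R+\eps_j<2^{-j-2}$, and that the right-hand side of \eqref{smallen} is at most $2^{-j}$. Let $v^j$ and $a^j$ be the translates of $v_{\eps_j}$ and $a_{\eps_j}$ by $2^{-j}e_1$. The corresponding tubes are pairwise disjoint. By \eqref{aholder}, $a:=\sup_ja^j$ belongs to $C^{0,\alpha}(\Omega)$. By \eqref{smallen}, $u_0:=\sum_jv^j$ belongs to $W^{1,1}(\Omega)$ and has finite energy. Let $u$ minimize $\mathcal L$ in $u_0+W^{1,1}_0(\Omega)$.

Since $v^j\le u_0$, the function $\varphi:=(v^j-u)_+$ lies in $W^{1,1}_0(\Omega)$. By \eqref{subsol} and convexity, $\mathcal L(v^j-\varphi,\Omega)\ge\mathcal L(v^j,\Omega)$. Now $v^j-\varphi=\min\{u,v^j\}$ and $u+\varphi=\max\{u,v^j\}$, so
\[
\mathcal L(u+\varphi,\Omega)+\mathcal L(v^j-\varphi,\Omega)=\mathcal L(u,\Omega)+\mathcal L(v^j,\Omega).
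\]
Hence $\mathcal L(u+\varphi,\Omega)\le\mathcal L(u,\Omega)$, and $\varphi=0$ by uniqueness. Thus $u\ge v^j$ for every $j$. The continuous function $v^j$ equals $K(\eps_j)\,t$ on the axis of its tube, and these axes converge to $\{x'=0\}$. So $u$ is essentially unbounded near each point of $\{0\}\times(0,1)$. \qed

\subsection{Discontinuous minimizers: proof of Theorem \ref{t2}(i)}
We follow the fractal constructions of \cite{FMM,BDS,DDP}, which go back to \cite{Zh}. It is enough to treat $n=2$. Indeed, by Fubini's theorem, a minimizer stays a local minimizer when dummy variables are added.

Let $\Omega:=(-1,2)\times(-1,1)$, with points $(x_1,t)$. Choose $d\in(0,1)$ with $1-d+\alpha<q-1$, and then $p\in(1,2-d)$. Note that $p<q$. Let $\mathcal C\subset[0,1]$ be the symmetric Cantor set of dimension $d$, let $\mathfrak m$ be its natural probability measure, and put $\rho(x_1):=\dist(x_1,\mathcal C)$. Then $\mathfrak m(I)\le c|I|^d$ for intervals $I$, and $|\{\rho<r\}|\le cr^{1-d}$ for $r\le1$. Set
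\[
a:=(|t|-\rho)_+^\alpha\in C^{0,\alpha}(\Omega),\qquad w:=\max\{-1,\min\{1,t/\rho\}\}.
\]
We have $\int_{-1}^2\rho^{1-p}dx_1<\infty$. Replacing $\rho$ by $\rho+1/k$ and letting $k\to\infty$, we see that $w\in W^{1,p}(\Omega)$. Also $Dw=0$ on $\{a>0\}$. For $T\ge1$, let $u$ minimize $\mathcal L$ in $Tw+W^{1,1}_0(\Omega)$. Then $|u|\le T$ by truncation, and $\mathcal L(u,\Omega)\le\mathcal L(Tw,\Omega)\le cT^p$.

Suppose that $u$ is continuous in $\Omega$. For $t\ne0$ let
\[
f(t):=\int_{\mathcal C}\int_{-1/2}^{1/2}u(y+\theta t,t)\,d\theta\,d\mathfrak m(y),\qquad k(x_1,t):=\frac{\mathfrak m\big([x_1-|t|/2,x_1+|t|/2]\big)}{|t|}.
\]
Then $\int k(x_1,t)\,dx_1=1$ and $k\le c|t|^{d-1}$. Moreover $a\ge(|t|/2)^\alpha$ where $k>0$. The function $f$ is absolutely continuous away from $t=0$, with $|f'(t)|\le2\int|Du|k\,dx_1$. The boundary condition gives $f(\pm1)=\pm T$, and the continuity of $u$ gives $f(0+)=f(0-)$. By H\"older's inequality,
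\[
T\le\int_\Omega|Du|k\dx\le c\left(\int_\Omega a|Du|^q\dx\right)^{1/q}\left(\int_0^1t^{-\frac{1-d+\alpha}{q-1}}dt\right)^{1-1/q}\le cT^{p/q}.
\]
This is false for large $T$. \qed

\subsection{Failure of power type estimates}
The last example shows that \eqref{mumax} is the exact threshold for \eqref{est4}.

\begin{proposition}\label{nopower}
Let $1<q\le1+\alpha$ and $\mu\ge\mu_{\max}$. For every $M\ge3$ there are a functional \eqref{general} on $\BB_2$, satisfying \eqref{assF} and \eqref{assg} with $\data$ independent of $M$, and a local minimizer $u\in C^1(\BB_2)$, such that
\[
|Du(0)|=M,\qquad\osc_{\BB_1}u+\mathcal N(u,\BB_1)\le c\,(\log M)^{2+1/\tia},
\]
with $c$ independent of $M$. If $q=1+\alpha$, then up to an additive constant the functional is of the form \eqref{model}, and it does not depend on $M$.
\end{proposition}

\begin{proof}
Assumption \eqref{assF} weakens as $\mu$ increases, so we may take $\mu=\mu_{\max}\in[1,2)$. If $\mu=1$, that is if $q=1+\alpha$, let $f:=G$ and $g(t):=1+\log(1+t)$. If $\mu>1$, let $f:=f_0+G/M$ and $g(t):=1+\log(1+t)/M$, where $f_0''(t)=(1+t^2)^{-\mu/2}$ and $f_0(0)=f_0'(0)=0$. Set
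\[
F(x,z):=1+(1+|x_1|^{\alpha_0})f(|z|),\qquad a(x):=|x_1|^\alpha,\qquad\bs:=0 .
\]
Then \eqref{assF} and \eqref{assg} hold uniformly in $M$. In both cases
\[
1/c\le f'(t)\le c\log M,\qquad f'(M)-f'(t)\le c\,t^{1-\mu}\log M\qquad\text{for }1\le t\le M .
\]
Define the continuous function $P=P(x_1)\in(0,M]$ by
\[
(1+|x_1|^{\alpha_0})f'(P)+q|x_1|^\alpha P^{q-1}=f'(M),
\]
and let $u(x):=\int_0^{x_1}P$. The field $\partial_zH(x,Du)$ is constant, so $u$ is a local minimizer by convexity. Also $P(0)=M$. Where $P\ge1$ we have
\[
|x_1|^{\alpha_0}P^{\mu-1}+|x_1|^\alpha P^{q+\mu-2}\le c\log M .
\]
By \eqref{mumax}, either $\mu-1=\alpha_0$ or $q+\mu-2=\alpha$. Hence
\[
P\le1+\min\big\{M,\ c(\log M)^{1/\tia}/|x_1|\big\},\qquad\int_{-1}^1P\,dx_1\le c(\log M)^{1+1/\tia}.
\]
Finally, convexity gives $H(x,Du)\le1+f'(M)P$, and the assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDS} A.~Kh. Balci, L. Diening, M. Surnachev, New examples on Lavrentiev gap using fractals. \emph{Calc. Var. Partial Differential Equations} 59 (2020), 180.

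\bibitem{BCM} P. Baroni, M. Colombo, G. Mingione, Regularity for general functionals with double phase. \emph{Calc. Var. Partial Differential Equations} 57 (2018), 62.

\bibitem{BS} P. Bella, M. Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations. \emph{Comm. Pure Appl. Math.} 74 (2021), 453--477.

\bibitem{BLS} L. Brasco, E. Lindgren, A. Schikorra, Higher H\"older regularity for the fractional $p$-Laplacian in the superquadratic case. \emph{Adv. Math.} 338 (2018), 782--846.

\bibitem{CM1} M. Colombo, G. Mingione, Regularity for double phase variational problems. \emph{Arch. Ration. Mech. Anal.} 215 (2015), 443--496.

\bibitem{CM2} M. Colombo, G. Mingione, Bounded minimisers of double phase variational integrals. \emph{Arch. Ration. Mech. Anal.} 218 (2015), 219--273.

\bibitem{DDH} C. De Filippis, F. De Filippis, P. H\"ast\"o, Intrinsic Schauder estimates at nearly linear growth. arXiv:2606.01359.

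\bibitem{DDP} C. De Filippis, F. De Filippis, M. Piccinini, Bounded minimizers of double phase problems at nearly linear growth. \emph{J. Eur. Math. Soc.}; arXiv:2411.14325.

\bibitem{DM} C. De Filippis, G. Mingione, Regularity for double phase problems at nearly linear growth. \emph{Arch. Ration. Mech. Anal.} 247 (2023), 85; arXiv:2308.10222.

\bibitem{DM2} C. De Filippis, G. Mingione, The sharp growth rate in nonuniformly elliptic Schauder theory. \emph{Duke Math. J.} 174 (2025); arXiv:2401.07160.

\bibitem{DP} F. De Filippis, M. Piccinini, Regularity for multi-phase problems at nearly linear growth. \emph{J. Differential Equations} 410 (2024).

\bibitem{DPV} E. Di Nezza, G. Palatucci, E. Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces. \emph{Bull. Sci. Math.} 136 (2012), 521--573.

\bibitem{ELM} L. Esposito, F. Leonetti, G. Mingione, Sharp regularity for functionals with $(p,q)$ growth. \emph{J. Differential Equations} 204 (2004), 5--55.

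\bibitem{FMM} I. Fonseca, J. Mal\'y, G. Mingione, Scalar minimizers with fractal singular sets. \emph{Arch. Ration. Mech. Anal.} 172 (2004), 295--307.

\bibitem{Gia} M. Giaquinta, Growth conditions and regularity, a counterexample. \emph{Manuscripta Math.} 59 (1987), 245--248.

\bibitem{GG} M. Giaquinta, E. Giusti, Global $C^{1,\alpha}$-regularity for second order quasilinear elliptic equations in divergence form. \emph{J. Reine Angew. Math.} 351 (1984), 55--65.

\bibitem{Giu} E. Giusti, \emph{Direct Methods in the Calculus of Variations}. World Scientific, 2003.

\bibitem{HO} P. H\"ast\"o, J. Ok, Optimal approximation results for non-standard growth functionals in the super-dimensional case. arXiv:2611.15428.

\bibitem{HS} J. Hirsch, M. Sch\"affner, Growth conditions and regularity, an optimal local boundedness result. \emph{Commun. Contemp. Math.} 23 (2021), 2050029.

\bibitem{IL} H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} 83 (1990), 26--78.

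\bibitem{Lie} G.~M. Lieberman, The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations. \emph{Comm. Partial Differential Equations} 16 (1991), 311--361.

\bibitem{Mar} P. Marcellini, Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions. \emph{J. Differential Equations} 90 (1991), 1--30.

\bibitem{Zh} V.~V. Zhikov, On Lavrentiev's phenomenon. \emph{Russian J. Math. Phys.} 3 (1995), 249--269.

\end{thebibliography}

\end{document}
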